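\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zen}{\mathrm Z}
\newcommand{\Ch}{\mathrm X}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}

\title[\'Etale representations with smallest center]{\'Etale representations for reductive groups with a factor $\Sp_n$ or $\SO_n$ and smallest center}
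\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A module for a complex algebraic group is super-\'etale if it has an open orbit with trivial stabilizer. Burde, Globke and Minchenko disproved a conjecture of Popov by constructing such modules for reductive groups with a factor $\Sp_n$. Their groups have a center of dimension $2n-1$. For every $n\geq2$ we construct counterexamples with a center of dimension $2n-2$. Our main result is that this is the minimum for all $n\geq30$, with no assumption on the module or on the other factors of the group. We also show that their \'etale modules for groups with a factor $\SO_n$ already have the smallest possible center, of dimension $n-1$, when $n\geq15$.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group over $\CC$. A rational $G$-module $V$ is \emph{\'etale} if it contains an open orbit with finite stabilizer, and \emph{super-\'etale} if this stabilizer is trivial. Popov \cite[Lemma 2]{Po} showed that a group with a super-\'etale module is special. By Grothendieck \cite{Gr}, its commutator subgroup is then a direct product of special linear and symplectic groups. Popov conjectured that only products of general linear groups occur. Burde, Globke and Minchenko \cite{BGM} refuted this with super-\'etale modules for
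\[
\Sp_n\times\GL_{2n-1}\times\cdots\times\GL_1 .
\]
They also found \'etale modules for $\SO_n\times\GL_{n-1}\times\cdots\times\GL_1$.

In both families the center grows with $n$. This contrasts with $\SL_n$, which occurs in $\GL_n$ with a one-dimensional center. The dimension of the center is a basic invariant here, since it counts the irreducible hypersurfaces in the complement of the open orbit. So one is led to ask how small it can be. We first improve the symplectic family (Theorem \ref{thm:new}):

\emph{For every $n\geq2$, the group
\[
\Sp_n\times\GL_{2n-2}\times\GL_{2n-1}\times\GL_{2n+1}\times\GL_{2n+2}\times\cdots\times\GL_{4n-4},
\]
with $2n-2$ general linear factors, has a super-\'etale module.}

Our main result is the matching lower bound (Theorem \ref{thm:main}):

\emph{For $n\geq30$, the smallest dimension of the center of a reductive group with a simple factor $\Sp_n$ and a super-\'etale module is exactly $2n-2$.}

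The orthogonal family, on the other hand, cannot be improved (Theorem \ref{thm:SO}):

\emph{For $n\geq15$, the smallest dimension of the center of a reductive group with a simple factor locally isomorphic to $\SO_n$ and an \'etale module is exactly $n-1$.}

Some restriction on $n$ is necessary in the main result, since it fails for $n=3$ (Remark \ref{rmk:three}). We do not claim that $30$ is the best threshold. We also leave open whether the bound $2n-2$ persists for \'etale modules with non-trivial stabilizer.

Earlier restrictions on the center concern groups with few or isomorphic simple factors, see Burde and Globke \cite{BG} and Yang and Zhu \cite{YZ}. We make no claim of novelty for our examples with $n\leq3$. The \'etale modules coming from nilpotent orbits, studied by Dietrich, Globke and Origlia \cite{DGO}, provide no symplectic factors of large rank.

Since reducible prehomogeneous modules have not been classified, the lower bound cannot be read off from tables. In Section \ref{sec:reduction} we remove relative invariants by Luna's slice theorem, and then shrink the module by reflections in its cotangent bundle. These are the reflection functors for preprojective algebras \cite{CBH,BK}, applied to modules that need not come from a quiver. The strategy of reflecting until no dimension drops is that of Kac \cite{Kac}. A dimension count in Section \ref{sec:count} leaves three diagrams, which are analyzed in Section \ref{sec:end}. Only one survives, and it led to the new family.

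\subsection*{Notations and conventions}
All groups are complex, and reductive groups are connected. The group $\Sp_n$ acts on $\CC^{2n}$. We regard $\Sp_1$ as $\SL_2$, so ``symplectic'' means rank at least two. The standard module of a special linear or symplectic group and its dual are called \emph{natural}. We write $\Zen(G)$ for the center and $\Ch(G)$ for the character group. Throughout, $u=2n$.

\section{Preliminaries on prehomogeneous modules}

\begin{prop}\label{prop:char}
Let a connected group $G$ have an open orbit $G/H$ in a module, and let its complement contain exactly $\ell$ irreducible hypersurfaces. Then restriction $\Ch(G)\to\Ch(H)$ is onto, and its kernel is free of rank $\ell$.
\end{prop}
\begin{proof}
This is standard. The cokernel embeds in the Picard group of $G/H$, which is trivial. The kernel is the group of units on $G/H$ modulo constants.
\end{proof}

A dense double coset of two reductive subgroups is the whole group, by Luna \cite{Lu1}. Onishchik's classification of factorizations \cite{On} therefore gives:

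\begin{prop}\label{prop:fact}
Let $K,K'$ be proper reductive subgroups of $\SL_r$ with $KK'$ dense. Then $r$ is even and, up to order and conjugacy, $K=\Sp_{r/2}$ and $K'$ is $\SL_{r-1}$ or $\GL_{r-1}$.
\end{prop}

The first statement below follows from Weyl's dimension formula. The other two are contained in the classification of Sato and Kimura \cite[\S7]{SK}. Grassmannians always consist of non-zero proper subspaces.

\begin{prop}\label{prop:SK}
Let $R$ be a non-trivial irreducible module of dimension $r$ for a simple group $Q$.
\begin{enumerate}
\item If $Q$ is special linear or symplectic and $R$ is not natural, then $\dim Q\leq r(r-1)/2$.
\item In the same situation, suppose that $Q$ has an open orbit on a Grassmannian of $R$ and no non-constant invariant in its Pl\"ucker coordinates. Then $Q=\SL_k$ with $k\geq5$ odd, and $R$ is $\Lambda^2\CC^k$ or its dual.
\item If $Q=\Sp_n$ with $n\geq4$ and $r\neq2n$, or $Q=\Spin_n$ with $n\geq15$ and $r\neq n$, then $Q$ has no open orbit on any Grassmannian of $R$.
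\end{enumerate}
\end{prop}

The representations in (3) can be removed from an \'etale module.

\begin{lemma}\label{lem:elim}
Let $(G,V)$ be \'etale and $Q$ a simple factor of $G$. Let $(\rho,R)$ be a $G$-module of dimension $r>1$ that is irreducible for $Q$, such that $Q$ has no open orbit on any Grassmannian of $R$. Replace the $Q$-isotypic component $R\otimes M$ of $V$ by $(\det R\oplus\CC^{r-1})\otimes M$. The resulting $G$-module is \'etale, and it is super-\'etale if $V$ is.
\end{lemma}
\begin{proof}
Let $\widetilde G=\{(g,a)\in G\times\GL(R)\mid\det a=\det\rho(g)\}$ act on $V$, with $a$ acting on $R$, and $g$ on $M$ and on the other components. It contains $G$ as the graph of $\rho$. The stabilizer $H$ in $\widetilde G$ of a point in the open $G$-orbit has dimension $r^2-1$, and $GH$ is open in $\widetilde G$. So the product of the images of $Q$ and $H^\circ$ is dense in $\PGL(R)$. By hypothesis $H^\circ$ is irreducible on $R$, so it maps onto $\PGL(R)$ by Proposition \ref{prop:fact}. Hence the second projection is an isomorphism $H^\circ\to\SL(R)$.

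The new module is given by the embedding $g\mapsto(g,\operatorname{diag}(\det\rho(g),1,\ldots,1))$, whose image meets $H^\circ$ trivially. So it is \'etale. If $V$ is super-\'etale, then $GH\cong G\times H$ as varieties, and so $H=H^\circ$.
\end{proof}

\section{Super-\'etale modules with a center of dimension $2n-2$}

Let $n\geq2$, and let
\[
G=\Sp_n\times\GL_{u+1}\times\cdots\times\GL_{2u-4}\times\GL_{u-2}\times\GL_{u-1},
\]
where the range from $u+1$ to $2u-4$ is empty for $n=2$. Consider the $G$-module
\begin{equation}\label{eq:V}
V=\bigoplus_{m=u}^{2u-5}\Hom(\CC^m,\CC^{m+1})\oplus\Hom(\CC^{2u-4},\CC^{u-2})\oplus\Hom(\CC^{2u-4},\CC^{u-1})\oplus(\CC^{u-1})^*.
\end{equation}
The factor $\Sp_n$ acts on the first space $\CC^u$ of the chain, and each general linear factor acts on its own space. We have
\[
\dim G-\dim V=\frac{u(u+1)}2+\frac{(u-4)(3u-3)}2+(u-2)^2+(u-1)^2-(2u-4)(2u-3)-(u-1)=0.
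\]
So it is enough to find one point with trivial stabilizer.

Give $W=\CC^u$ a basis $w_0,\ldots,w_{u-1}$ and the symplectic form with $\omega(w_i,w_{i+1})=1$ and $\omega(w_i,w_j)=0$ for $|i-j|>1$. Adjoin vectors $y_3,\ldots,y_{u-2}$, and put $Y_i=W\oplus\langle y_3,\ldots,y_i\rangle$ for $2\leq i\leq u-2$. In $Y=Y_{u-2}$, define
\[
K_1=\langle w_0,w_1,y_3-w_3,\ldots,y_{u-2}-w_{u-2}\rangle,\qquad K_2=\langle w_2,y_3,\ldots,y_{u-2}\rangle .
\]
The coordinate $\varphi$ of $w_0$ vanishes on $K_2$. The inclusions $Y_i\subset Y_{i+1}$, the projections to $Y/K_1$ and $Y/K_2$, and $\varphi$ form a point of $V$. Its stabilizer consists of the $g\in\GL(Y)$ that preserve all $Y_i$, $K_1$, $K_2$, $\varphi$ and $\omega$.

Such a $g$ preserves $W\cap K_2=\langle w_2\rangle$, $W\cap K_1=\langle w_0,w_1\rangle$, and $W\cap K_1\cap\ker\varphi=\langle w_1\rangle$. It preserves $\langle w_0\rangle=\langle w_0,w_1\rangle\cap w_2^\perp$. It also preserves each $F_i=\langle w_0,\ldots,w_i\rangle$, because
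\[
F_i=W\cap(Y_i\cap K_1+Y_i\cap K_2)\qquad(2\leq i\leq u-2).
\]
For $i\geq3$ we have $F_i\cap\ker\varphi\cap F_{i-2}^\perp=\langle w_i\rangle$. So $g$ is diagonal on $W$. Invariance of $\varphi$ gives $gw_0=w_0$, and invariance of $\omega$ then gives $g|_W=1$. Finally $gy_i-y_i\in K_1\cap K_2=0$. This proves:

\begin{thm}\label{thm:new}
For $n\geq2$ the module \eqref{eq:V} is super-\'etale for $G$, and $\dim\Zen(G)=2n-2$.
\end{thm}

\begin{rmk}\label{rmk:three}
For $n=3$ one can do better. Let $\Sp_3\times\GL_3\times\GL_4\times\GL_2$ act on
\[
\Hom(\CC^3,\CC^6)\oplus\Hom(\CC^4,\CC^6)\oplus\Hom(\CC^2,\CC^4).
\]
Both have dimension $50$. A generic point of the last two summands splits $\CC^6$ into three symplectic planes. A generic map $\CC^3\to\CC^6$ pulls their area forms back to a basis of $\Lambda^2(\CC^3)^*$. Hence the generic stabilizer is $\{\pm1\}$, which acts trivially. The quotient by $\{\pm1\}$ has a factor $\Sp_3$, a super-\'etale module, and a center of dimension $3$.
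\end{rmk}

\section{Reduction to a diagram}\label{sec:reduction}

From here to the end of Section \ref{sec:Sp}, $(G,V)$ is a super-\'etale module, $G$ is reductive with a simple factor $\Sp_n=\Sp(W)$, and
\[
n\geq30,\qquad\dim\Zen(G)\leq u-2.
\]

\subsection{Removing relative invariants}

\begin{prop}\label{prop:luna}
There are a product $S=Q_0\times S'$ of special linear and symplectic groups and an $S$-module $N$ with the following properties.
\begin{enumerate}
\item $Q_0=\SL(U)$, where $W=U$ (case I) or $W=U\oplus\CC$ (case II). We let $S$ act on $W$ through $Q_0$.
\item $S$ has an open orbit in $N$ whose complement has codimension at least two.
\item $S$ has finite generic stabilizer on $N\oplus\Lambda^2W^*$. Together with the scalar multiplications on the irreducible summands it has an open orbit there.
\item The number $e=\dim N-\dim S'$ satisfies
\[
e\leq\dim\Zen(G)+\tfrac12u(u+1)\ \text{ in case I},\qquad e\leq\dim\Zen(G)+\tfrac12(u-1)(u-2)-1\ \text{ in case II}.
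\]
\end{enumerate}
\end{prop}
\begin{proof}
The commutator subgroup of $G$ is simply connected, so every irreducible $\Sp_n$-module extends to $G$. By Lemma \ref{lem:elim} we may assume that only $W$ and the trivial $\Sp_n$-module occur in $V$. Then the action extends to $G^+=(G/\Sp_n)\times\GL(W)$. The group $G$ is the stabilizer of the symplectic form in $\Lambda^2W^*\otimes\nu$, for a suitable character $\nu$. So $V\oplus(\Lambda^2W^*\otimes\nu)$ is super-\'etale for $G^+$. The generic stabilizer $H$ of $(G^+,V)$ has a free open orbit in $\Lambda^2W^*\otimes\nu$, so it is connected.

Remove from $V$ the $\ell$ hypersurfaces that lie outside the open $G^+$-orbit. What remains is a smooth affine variety with only constant invariants. By Luna's slice theorem \cite{Lu2}, it is $G^+\times_KN$ for a subgroup $K$ with reductive identity component and a $K$-module $N$. Here $K/H$ is open in $N$, with complement of codimension at least two. Thus $K$ is connected, and $N\oplus(\Lambda^2W^*\otimes\nu)$ is super-\'etale for $K$. In particular $K$ is special. Let $S$ be its commutator subgroup. Proposition \ref{prop:char} gives $K=SH$ and
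\[
\dim\Zen(K)=\operatorname{rank}\Ch(H)=\dim\Zen(G)+1-\ell .
\]
This proves (2) and (3). Since $K$ has an open orbit in $\Lambda^2W^*\otimes\nu$, Proposition \ref{prop:fact} gives (1). In case II we have $K\neq G^+$, so $\ell\geq1$. Now (4) follows from $\dim\Zen(K)=\dim N+\dim\Lambda^2W-\dim S$.
\end{proof}

\subsection{Reflections}

Write $N=\bigoplus N_j$ with $N_j$ irreducible of dimension $\delta_j$. We call the simple factors of $S$ \emph{nodes} and the summands \emph{edges}. A node \emph{lies on} an edge if it acts non-trivially on it. An edge may contain any number of nodes. If $Q$ lies on $N_j$, then $N_j=R_{Q,j}\otimes M$ with $R_{Q,j}$ irreducible for $Q$. We call $\dim M$ the \emph{multiplicity} of the edge at $Q$. The edge is \emph{natural} at $Q$ if $R_{Q,j}$ is.

A node $\SL(C)\neq Q_0$ is \emph{mobile} if all its edges are natural at it. All other nodes are \emph{frozen}. Put
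\[
\Gamma=\Gamma_0\times\prod_{\text{mobile}}\GL(C)\times D,
\]
where $\Gamma_0$ is the product of the frozen nodes, and $D$ is a torus acting by scalars on each edge and containing the torus of all such scalars as a direct factor. An \emph{enlargement} of $\Gamma$ is obtained by replacing $\Gamma_0$ with a reductive group through which $\Gamma_0\to\prod_{Q\text{ frozen},\,j}\GL(R_{Q,j})$ factors.

Let $\mu$ be the moment map on $T^*N=N\oplus N^*$. Replacing an edge by its dual does not change $T^*N$. A point $x\in T^*N$ with stabilizer $H$ is \emph{admissible} if the following hold, the first three also for every enlargement.
\begin{itemize}
\item[(A1)] $\mu(x)=0$ and $\dim\Gamma x=\dim N$. Thus the orbit is Lagrangian.
\item[(A2)] Restriction $\Ch(\Gamma)\to\Ch(H)$ is bijective.
\item[(A3)] Let $T$ be a maximal torus of $H$ with centralizer $L$ in $\Gamma$, and let $\mathfrak c$ be the space of Lie algebra characters of $\Lie L$ vanishing on $\Lie T$. Then $x$ lies in an irreducible constructible set of $T$-fixed points which $\mu$ maps dominantly to $\mathfrak c$, and on which the stabilizers in $L$ have constant dimension.
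\item[(A4)] The center of $H$ is central in $\Gamma$ and acts trivially on $N$.
\item[(A5)] Together with the scalars on the irreducible summands of $\Lambda^2W^*$, the group $H$ has an open orbit there. The stabilizer in $H\cap S$ of a generic form $\omega$ is finite.
\item[(A6)] Let $Q$ be frozen, and let $Z_1,\ldots,Z_t$ be non-zero proper $H$-stable subspaces of irreducible $Q$-modules. Every multihomogeneous $Q$-invariant of positive degree in their Pl\"ucker coordinates vanishes at $(Z_1,\ldots,Z_t)$.
\end{itemize}
By (A5), each node other than $Q_0$ has finite stabilizer at $x$. We will also use that a Lagrangian subspace of an orthogonal sum of two symplectic spaces projects onto at least half of each summand.

\begin{lemma}
For $v\in N$ generic, $x=(v,0)$ is admissible.
\end{lemma}
\begin{proof}
Properties (A1), (A2) and (A5) follow from Propositions \ref{prop:char} and \ref{prop:luna}. For (A3), note that $Lv$ is open in $N^T$. So $w\mapsto\mu(v,w)$ is an $L_v$-equivariant isomorphism from $(N^*)^T$ onto the annihilator of $\Lie L_v$. This annihilator contains $\mathfrak c$, as $L_v^\circ$ is the product of $T$ and a unipotent group. The points $(v,w)$ over $\mathfrak c$ all have stabilizer $L_v$ in $L$.

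For $s$ central in $H$, the morphism $gv\mapsto gsg^{-1}$ extends from the open orbit to $N$. It is invariant under scalars, hence constant. So $s$ is central in $\Gamma$, and (A4) follows. In (A6), each map $gv\mapsto gZ_i$ is non-constant and lifts to a homogeneous polynomial $S$-covariant of positive degree. A non-vanishing invariant would give a non-constant $S$-invariant on $N$.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $x$ be admissible, and let $\SL(C)$ be a mobile node with $\dim C=k$ and total multiplicity $f<2k$. Then $f>k$. Replacing $C$ by a space of dimension $f-k$ gives a module with an admissible point and the same value of $e$.
\end{lemma}
\begin{proof}
After dualizing some edges, those at $C$ add up to $\Hom(C,F)$ with $\dim F=f$. Write $\Gamma=\GL(C)\times\Gamma_1$. The corresponding part of $x$ is a pair $A\colon C\to F$, $B\colon F\to C$ with $BA=0$.

We claim that $A$ is injective or $B$ is surjective. The invertible elements of $1+\Hom(C/\im B,\ker A)$ fix $x$, and only finitely many lie in $\SL(C)$. So if the claim fails, $\ker A$ is a line complementary to the hyperplane $\im B$. The torus scaling this line is then central in $H$ but not in $\Gamma$, against (A4). Dualizing, we may assume $A$ injective. It is not bijective, since otherwise $\det F/\det C$ would be trivial on $H$, against (A2).

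Put $C'=F/\im A$, and replace $\Hom(C,F)$ by $\Hom(F,C')$ and $\GL(C)$ by $\GL(C')$. If $\dim C'=1$, the latter group becomes part of $D$. Let $A'\colon F\to C'$ be the projection, and define $B'$ by $B'A'=-AB$. Then $A'B'=0$, and the moment map for $\GL(F)$ is unchanged. For both points, the stabilizer projects isomorphically onto the subgroup of $\Gamma_1$ that preserves $\im A$, $AB$ and the remaining coordinates of $x$. Both $\dim N$ and $\dim S'$ change by $f(f-2k)$. On the stabilizer we have $\det C'=\det F/\det C$. These facts show that $e$, (A1), (A2), (A5) and (A6) are preserved. A central element of $H$ acts by the same scalar on $C$ and $F$, hence on $C'$, and this gives (A4).

For (A3), let $y=(A_y,B_y,\ldots)$ run through the given set, near $x$. Identify $F/\im A_y$ with $C'$ by a fixed $T$-stable complement. The map $B_yA_y$ is a scalar $t_\chi$ on each weight space $C_\chi$. For the weights of $F$ not occurring in $C$, introduce $t_\chi$ as free parameters, equal to zero at $x$. Let $t$ act by $t_\chi$ on $F_\chi$, and define $B'_y$ by $B'_yA'_y=t-A_yB_y$. Then $A'_yB'_y=t$, and the stabilizer in $L$ is preserved as before. The moment map for $\GL(F)$ is shifted by $-t$, and its values $-t_\chi$ on $C_\chi$ become $t_\chi$ on $C'_\chi$. This is an invertible linear change of parameters that respects vanishing on $\Lie T$, followed by omitting the $t_\chi$ with $C'_\chi=0$. So dominance is preserved.
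\end{proof}

Each reflection lowers $\dim N$. So we may assume from now on that
\begin{equation}\label{eq:good}
\text{every mobile node $\SL_k$ has total multiplicity at least $2k$.}
\end{equation}
We may also assume that the diagram of nodes and edges is connected. Indeed, up to a torus acting trivially, $\Gamma$ and $H$ are products over the components, and admissibility passes to the component of $Q_0$. On the other components the nodes have an isotropic orbit with finite stabilizer. So discarding these components does not increase $e$.

\subsection{Frozen nodes}

\begin{lemma}\label{lem:frozen}
Let $Q$ be frozen, with natural module $E$ of dimension $k$. Let $f$ be the total multiplicity of its natural edges.
\begin{enumerate}
\item If an edge is not natural at $Q$, then its multiplicity exceeds $\dim R_{Q,j}$, or else $Q=\SL_k$ with $k\geq5$ odd and $R_{Q,j}$ is $\Lambda^2E$ or its dual.
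\item If $Q$ is symplectic with only natural edges, then $f\geq k+2$, or $Q$ lies on a single edge and $f=k+1$.
\item Let $Q=\SL_k\neq Q_0$ with $k\geq5$ odd, and let its non-natural edges all be exterior squares, of total multiplicity $m$. If $m=1$, then $f\geq k+1$. If $m=2$, then $f\geq2$.
\item If $Q=Q_0$ has only natural edges, then $f\geq k$ in case I and $f\geq k-1$ in case II.
\end{enumerate}
\end{lemma}
\begin{proof}
On an edge $R\otimes M$ at $Q$, the point $x$ is a non-zero pair $A_j\colon M^*\to R$, $B_j\colon R\to M^*$. Put $I_j=\im A_j$ and $K_j=\ker B_j$. Apply (A1) to the largest enlargement. It gives $A_jB_j=0$, so
\[
\dim I_j+\codim K_j\leq\dim M.
\]
It also shows that $\Gamma x$ is open in the orbit of the enlargement. So the family $(I_j,K_j)_j$ lies in an open $Q$-orbit of its $\prod_j\GL(R_{Q,j})$-orbit; we say that it is generic. Call the edge \emph{full} if $I_j=R$ or $K_j=0$. A full edge has $\dim M>\dim R$, since equality would give a character contradicting (A2). For an edge that is not full, $I_j$ or $K_j$ is non-zero and proper. Thus (1) follows from (A6) and Proposition \ref{prop:SK}(2).

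For the natural edges, all written with $R=E$, put $I=\sum I_j$ and $K=\bigcap K_j$. Then $\dim I+\codim K\leq f$. For a skew form $\theta$ on $E$ and $\kappa\in K\cap I^\perp$, the transvections $y\mapsto y+c\,\theta(\kappa,y)\kappa$ preserve $\theta$ and fix the part of $x$ on the natural edges. Taking $\theta=\omega$, we get (4) from (A5). In case II one takes $\kappa$ in the hyperplane of $U$ orthogonal to the summand $\CC$ of $W$.

(2) Suppose $f\leq k+1$. It suffices to find a full edge, so assume there is none. By (A6) applied to Pfaffians, every non-zero $I_j$ has odd dimension. Two of them would have a non-degenerate direct sum, so there is at most one. The same holds for the $K_j^\perp$. The transvections force $K\cap I^\perp=0$. Hence $I$ and $K$ are both non-zero and proper, of odd dimension, and $0\leq\dim I-\dim K\leq1$. So they are perfectly paired, and the determinant of the pairing contradicts (A6).

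(3) Let $m=1$. After dualizing $E$, the exterior square contributes to $x$ a generic $\theta\in\Lambda^2E^*$. Its radical is a line $\varrho$. Suppose $f\leq k$. Then $I\neq E$ and $K\neq0$ by (A2), and $\dim I\leq\dim K$. If $\varrho\subset K$, the group $1+\Hom(E/(I+\varrho),\varrho)$ fixes $x$. So $E=I\oplus\varrho$, and $\Pf(\theta|_I)$ contradicts (A6). If $\varrho\not\subset K$, the transvections force $K\cap I^\perp=0$. Then $\theta$ pairs $I$ and $K$ perfectly, again against (A6).

Let $m=2$ and $f\leq1$. The stabilizer of $x$ in $Q$ contains that of a triple consisting of two elements of $\Lambda^2E^*\cup\Lambda^2E$ and one of $E\cup E^*$. Write $\varrho_\theta=\theta^{(k-1)/2}\in E$. Up to duality there are three types of triples:
\begin{itemize}
\item two forms and a covector $\varphi$, with invariants $\varphi(\varrho_{\theta_1})$ and $\varphi(\varrho_{\theta_2})$;
\item two forms and a vector $y$, with invariants $\theta_1(\varrho_{\theta_2},y)$ and $\theta_2(\varrho_{\theta_1},y)$;
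\item a form $\theta$, a bivector $\beta$ and a covector $\varphi$, with invariants $\tr(\theta\beta)$ and $\varphi(\varrho_\theta)$.
\end{itemize}
In each case the two multidegrees are not proportional, so the invariants are algebraically independent. The triples form a space of dimension $k^2$. So all orbits have dimension at most $k^2-2$, and the stabilizer is infinite, a contradiction.
\end{proof}

\section{Counting dimensions}\label{sec:count}

\subsection{Charges}

We first distribute the dimension of each node over its edges.

\begin{lemma}\label{lem:charge}
There are numbers $c(Q,j)\in[0,\dim Q]$, for $Q$ lying on $N_j$, such that:
\begin{enumerate}
\item $\sum_jc(Q,j)\geq\dim Q$ for $Q\neq Q_0$;
\item $\sum_Qc(Q,j)\leq\delta_j$;
\item $c(Q,j)\geq\min(\delta_j/2,k^2-k)$ for $Q=\SL_k$, and $c(Q,j)\geq\min(\delta_j/2,\dim Q)$ for symplectic $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
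Start with $c(Q,j)=\min(\dim Q,\delta_j/2)$. Suppose that $Q=\SL_k$ with $k\geq5$, and that the edge is natural of multiplicity $m\leq2$ or an exterior square of multiplicity $m\leq4$. Then raise $c(Q,j)$ to $\min(\dim Q,\delta_j-m^2+1)$. The other nodes on such an edge have total dimension at most $m^2-1$, so (2) holds for it.

Condition (1) holds if the edges at $Q$ have total dimension at least $2\dim Q$. By \eqref{eq:good}, Proposition \ref{prop:SK}(1) and Lemma \ref{lem:frozen}, this leaves only the nodes in Lemma \ref{lem:frozen}(3) with $1\leq m\leq4$. Put $\lambda=k(k-1)/2$. Unless one charge already equals $\dim Q$, their total charge for $m=1,2,3,4$ is at least
\[
\lambda+\tfrac12k(k+1),\qquad(2\lambda-3)+(k+2),\qquad3\lambda-8,\qquad4\lambda-15 .
\]
This is at least $k^2-1$, except when $m=3$ and $k=5$. In that case a second edge at $Q$ supplies the missing $2$. So (1) can fail only for a node $\SL_5$ whose sole edge is an exterior square of multiplicity $3$.

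Condition (2) is clear for edges with at most two nodes. Consider an edge with nodes acting in dimensions $r_1\geq\cdots\geq r_t$, where $t\geq3$, and put $\nu=r_3\cdots r_t$. The sum $\sum_{i\geq2}(r_i^2-1)$ is at most $r_2^2+\nu^2-2$, and also at most $r_2(r_2+\nu)$. For $r_1\geq4$, use the first bound if $\nu\leq3$ and the second otherwise. They show that the sum is at most $\delta_j/2$, unless $\nu=2$ and $r_1=r_2$. A direct check of (2) for $r_1\leq3$ leaves the same exception. So (2) fails only for natural edges of $\SL_r\times\SL_r\times\SL_2$, where each node is charged its dimension and the excess is $1$.

On an exceptional edge of the first kind, raise the charge of $\SL_5$ to $24$, and lower that of the other node to at most $6$. On one of the second kind, lower by $1$ the charge of a node nearest to $Q_0$. A lowered node other than $Q_0$ also lies on an edge containing a node still nearer to $Q_0$. Its charge there has not been lowered. That charge is at least $1$, and at least $3$ for $\SL_3$, which makes up for the loss.
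\end{proof}

We now explore the diagram from $Q_0$ by \emph{using} edges one after another. A node is \emph{reached} if it is $Q_0$ or lies on a used edge, and \emph{new} otherwise. The \emph{weight} of an edge is $\delta_j$ minus the dimensions of the new nodes on it. We keep track of two integers $e_*$ and $b_*$. Initially $e_*=e$, and
\[
b_*=\tfrac12u(u+1)\ \text{ in case I},\qquad b_*=\tfrac12(u-1)(u-2)+1\ \text{ in case II}.
\]
Using an edge of weight $w$ lowers $e_*$ by $w$ and $b_*$ by $w-1$. At every stage
\begin{equation}\label{eq:two}
b_*\geq0,\qquad e_*\geq\sum_{j\text{ unused}}g_j,\qquad\text{where }\ g_j=\delta_j-\sum_{Q\text{ new}}c(Q,j)\geq0 .
\end{equation}
The second inequality is Lemma \ref{lem:charge}(1). For the first, (A1) and (A5) show that $(x,(\omega,0))$ has a Lagrangian orbit in $T^*(N\oplus\Lambda^2W^*)$ under $\Gamma$ and the scalars. Project it to the part belonging to the used edges and $\Lambda^2W^*$. The image has at least half the dimension of that part. It is an orbit of the reached nodes and one scalar per summand. Comparing dimensions gives $b_*\geq0$.

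Let $X$ be a reached node whose natural module has dimension $k$. An unused edge of multiplicity $m$ at $X$ has weight at least $\delta_j-m^2+1$. Also $g_j\geq\delta_j-m^2+1$ and $g_j\geq c(X,j)$. In particular $g_j\geq k$. With Lemma \ref{lem:frozen}(1), we obtain the following estimates.
\begin{itemize}
\item[(G1)] If $X=\SL_k$ and the edge is natural, then $g_j\geq k^2-k$, or
\[
g_j\geq\tfrac12km+\gamma(m),\qquad\gamma(m)=\max\{0,\ m(k/2-m)+1\}.
\]
Note that $\gamma(m)\geq k/2$ if $m=1$ or $m\leq k/2-1$.
\item[(G2)] If the edge is natural, $k\geq4$ and $1\leq t\leq k/2$, then $g_j\geq\min(m,t)(k-t)+1$.
\item[(G3)] Let the edge be non-natural. If $X$ is symplectic, then $g_j\geq\dim X$. If $X=\SL_k$, then either the edge is an exterior square with $m=1$ and $g_j=k(k-1)/2$, or
\[
g_j\geq\max\{k^2-k-3,\ k(k+1)/2-1\}.
\]
\end{itemize}
Whenever we use (G1) below, the alternative $g_j\geq k^2-k$ would already give the lower bound on $e_*$ that we seek. So we ignore it.

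A \emph{link} from $X=\SL_k$ is a natural edge that contains exactly one other node $Y$, where $Y$ is new, special linear, and acts naturally. On a natural edge of multiplicity $m$ that is not a link, the new nodes have total dimension at most $m(m+1)/2$. This improves to $m(m-1)/2$ unless they consist of one symplectic node acting naturally. We write $f(X)$ for the total multiplicity of the unused natural edges at $X$. After using a link to $Y=\SL_m$, condition \eqref{eq:good} shows that $Y$ has a non-natural edge or $f(Y)\geq2m-k$.

\subsection{Descending chains}

\begin{lemma}\label{lem:steep}
Let $X=\SL_k$ be reached and let $d\geq2$. If $X$ has an unused non-natural edge, or $f(X)\geq k-d$, then
\[
e_*\geq\tfrac12k(k-d)+k/d-1 .
\]
\end{lemma}
\begin{proof}
We use induction on $k$. The bound is not positive for $k\leq d$, and it is always less than $k(k-1)/2$. So we may assume $k>d$ and, by (G3), that all unused edges at $X$ are natural. We gain $k/2$ over $k(k-d)/2$ if $f(X)>k-d$. By (G1) the same holds if there are several edges, or a single one of multiplicity $1$.

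There remains a single edge of multiplicity $m=k-d\geq2$. If it is not a link, then $e_*\geq km-m(m+1)/2\geq km/2+m/d$. If it is a link, its weight is $dm+1$, and induction gives
\[
e_*\geq dm+1+\tfrac12m(m-d)+m/d-1=\tfrac12km+m/d .\qedhere
\]
\end{proof}

We say that the unused edges at $X=\SL_k$ begin a \emph{tail} if they continue as a chain of links
\[
X=\SL_k,\ \SL_{k-1},\ \ldots,\ \SL_l\qquad(l\leq k,\ l\geq5\text{ odd}),
\]
followed by one last edge, and none of the nodes involved has any other unused edge. The last edge is either $\Lambda^2\CC^l$ or its dual, or a natural edge joining $\SL_l$ to a new node $\Sp(\CC^{l-1})$. Using a whole tail lowers $b_*$ by $k(k-1)/2-1$.

\begin{lemma}\label{lem:tail}
Let $X=\SL_k$ be reached, with an unused non-natural edge or $f(X)\geq k-1$. If
\[
e_*\leq\tfrac12k(k+1)-2\quad\text{and}\quad b_*\leq\tfrac12k(k-1)+1,
\]
then the unused edges at $X$ begin a tail.
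\end{lemma}
\begin{proof}
We use induction on the number of unused edges. By (G3), a non-natural edge must be an exterior square of multiplicity $1$. Any further edge would contribute $g_j\geq k$, which is too much. So this is a tail. Now let all edges be natural. By (G1), $f=f(X)$ is $k-1$ or $k$.

Suppose there is a single edge. If it is a link, the hypotheses pass to its other node $Y$, where a tail begins. For $f=k-1$ we are done. For $f=k$ this is impossible, by \eqref{eq:good} and Lemma \ref{lem:frozen}(3). If the edge is not a link, then $kf-f(f-1)/2\geq k(k+1)/2-1$ shows that it leads to a new symplectic node. This node has no other edge, since that would give $e_*\geq kf-f(f+1)/2+f$. So $f=k-1$ by Lemma \ref{lem:frozen}(2), and we have a tail.

Suppose there are several edges, and let $m$ be the smallest multiplicity. If $f=k$, then (G1) forces $m\geq2$ and $m\geq(k-1)/2$. So there are two edges, with multiplicities differing by at most one, and $k\geq4$. Using both lowers $b_*$ by at least $(k^2-1)/2$, against \eqref{eq:two}.

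Let $f=k-1$. Three edges would give $\sum\gamma\geq k$, which is too much. So there are two, of multiplicities $m$ and $m+t$, where $k=2m+1+t$. Use the smaller one and apply Lemma \ref{lem:steep} with $d=m+1$. This gives
\[
e_*-\Bigl(\frac{k(k+1)}2-2\Bigr)\geq\frac{(m-2)(t-3)}2+\frac k{m+1}-2 .
\]
For $m=1$ the right side is $1$. For $m\geq2$, using both edges lowers $b_*$ by at least $(k^2-1-t^2)/2$. So $t^2\geq k-3=2m-2+t$. Hence $t\geq3$ or $t=m=2$, and the right side is again positive. This contradicts the hypothesis.
\end{proof}

\subsection{The three diagrams}

\begin{prop}\label{prop:three}
The diagram is one of the following.
\begin{itemize}
\item[(D1)] In case II, a tail beginning at $Q_0$.
\item[(D2)] In case I, a chain of $p\geq0$ links from $Q_0$ through nodes $\SL_u$. The last node carries an edge $\CC^u$ and a tail.
\item[(D3)] In case I, a chain of $p\geq0$ links from $Q_0$ through nodes $\SL_u$. The last node has links to two nodes $\SL_n$, at most one of which carries an edge $\CC^n$.
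\end{itemize}
\end{prop}
\begin{proof}
In case II, Lemma \ref{lem:tail} applies to $Q_0$ by Proposition \ref{prop:luna}(4) and Lemma \ref{lem:frozen}(4).

In case I, start at $X=Q_0$. As long as $X=\SL_k$ has just one unused edge, and it is a link of multiplicity $k$, $k+1$ or $k+2$, use it and move to its other node. By \eqref{eq:good}, the increments of $k$ never decrease. The three kinds of links have weights $1$, $-k$ and $-2k-3$. So at the final node $X=\SL_k$ we have $k\geq u\geq60$ and
\begin{equation}\label{eq:top}
e_*\leq\tfrac12k(k+3)-2,\qquad\text{and}\quad e_*\leq\tfrac12k(k+3)-4\ \text{ if }k>u .
\end{equation}
Unless an increment $2$ has occurred, also $b_*\leq k(k+1)/2$.

Suppose $X$ has a non-natural edge. By (G3) there is only one, and it is an exterior square of multiplicity $1$. Then $k$ is odd, so $k>u$, and $f(X)\geq2$ by Lemma \ref{lem:frozen}(3). Now (G2) gives $e_*\geq k(k-1)/2+2k-3$, against \eqref{eq:top}.

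So all edges at $X$ are natural, and $f(X)=k+s$ with $s\in\{0,1,2\}$. The last increment is at most $s$. In particular $s=0$ implies $k=u$, and $s\leq1$ implies $b_*\leq k(k+1)/2$. Let $m_1\geq m_2\geq\cdots$ be the multiplicities of the unused edges at $X$. By (G1),
\begin{equation}\label{eq:gamma}
\sum\gamma(m_i)\leq\tfrac12(3-s)k-2 .
\end{equation}
This excludes $4\leq m_2\leq k/2-4$, where $\gamma(m_2)\geq2k-15$. Three cases remain.

\emph{Case 1: there is a single edge.} It is not a link. Suppose it contains several new nodes, or a new node acting non-naturally. In the second situation that node acts by an exterior square, by Lemma \ref{lem:frozen}(1). In both, the new nodes have dimension at most $m_1^2/4+2$, which contradicts \eqref{eq:top}. So the edge leads to a symplectic node $Y$, and its weight is at least $(k^2-k-6)/2$. Use it. By (G3) all edges at $Y$ are natural, and $f(Y)\geq s+2$ by Lemma \ref{lem:frozen}(2). If $f(Y)\geq4$, then (G2) adds at least $4k-15$, against \eqref{eq:top}. Otherwise $s\leq1$. Using all edges at $Y$ then lowers $b_*$ in total by at least $(k^2-k-6)/2-1+2(k-3)>k(k+1)/2$, which is impossible.

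\emph{Case 2: $1\leq m_2\leq3$.} Put $d=m_2+m_3+\cdots$. As $\gamma(1)=k/2$ and $\gamma(m)>m(k/2-3)$ for $m\leq3$, inequality \eqref{eq:gamma} gives $s\leq1$ and $d+s\leq3$. Use all edges at $X$ except the largest. This lowers $e_*$ by at least $d(k-d)+1$ and $b_*$ by at least $d(k-d)$, and leaves $f(X)=k+s-d$.

If $d\leq s+1$, Lemma \ref{lem:tail} gives a tail. Then $f(X)=k-1$ and $b_*\geq k(k-1)/2-1$, which forces $(s,d)=(0,1)$. This is (D2). If $(s,d)=(0,3)$, Lemma \ref{lem:steep} shows that the value of $e_*$ in \eqref{eq:top} was at least $k(k+3)/2+k/3-9$, a contradiction.

Let $(s,d)=(0,2)$. Now $k=u$, and
\[
e_*\leq\tfrac12k(k-1)+1,\qquad b_*\leq\tfrac12k(k-2)-26 .
\]
As long as the only unused edge at $X$ is a link of multiplicity $k-2$, use it and move on. Both inequalities persist, so $k\geq10$ at the node $X$ where we stop. There is no room in $b_*$ for a tail. So by Lemma \ref{lem:tail}, all unused edges at $X$ are natural and $f(X)=k-2$. A single edge would lower $b_*$ by at least $(k-2)(k+1)/2-1$, which is too much. So there are several, and $\sum\gamma\leq k/2+1$. This leaves only the multiplicities $1$ and $k-3$. Using the first and applying Lemma \ref{lem:steep} with $d=3$ gives $e_*\geq k(k-1)/2+k/3-1$, a contradiction.

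\emph{Case 3: $m_2>k/2-4$.} Put $q_i=2m_i-k$ for $i=1,2$. Then $-7\leq q_2\leq2$ and $q_2\leq q_1\leq11$. Use these two edges. Their total weight is at least
\[
w=\tfrac12k^2-\tfrac14(q_1^2+q_2^2)+2\geq\tfrac12k^2-41 .
\]
By \eqref{eq:top}, there is no room for an additional contribution of $m_2(m_2-1)/2-1$. Hence the two edges are links to distinct nodes $Y_1,Y_2$. For the same reason, all edges at $Y_1,Y_2$ are natural, and no unused edge contains two of $X,Y_1,Y_2$.

Put $\phi=f(Y_1)+f(Y_2)+2f(X)$. We have $f(Y_i)\geq\max(q_i,0)$ by \eqref{eq:good}, and $2f(X)=2s-q_1-q_2$. It follows that $\phi\geq2s$ and $\phi\geq|q_i|$. If $\phi\geq2$, then (G2) with $t=\min(\phi,8)$ shows that the unused edges contribute at least $t(m_2-t)$. So the value of $e_*$ in \eqref{eq:top} was at least
\[
\tfrac12k^2+4k-133\quad\text{if }\phi\geq8,\qquad\tfrac12k^2+\tfrac12\phi k-2\phi^2+2\quad\text{if }4\leq\phi\leq7 .
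\]
Both contradict \eqref{eq:top}, as $k\geq60$. If $\phi$ is $2$ or $3$, then $s\leq1$. Using the two links and all edges at the three nodes lowers $b_*$ by at least $k^2/2+\phi k/2-2\phi^2>k(k+1)/2$, which is impossible. So $\phi\leq1$. Then $s=0$, $k=u$ is even, and $q_1=q_2=0$. This is (D3).
\end{proof}

\section{Non-existence of modules for groups with smaller center}\label{sec:end}

\subsection{Groups with a factor $\Sp_n$}\label{sec:Sp}

\begin{thm}\label{thm:main}
Let $n\geq30$. If a reductive group $G$ with a simple factor $\Sp_n$ has a super-\'etale module, then $\dim\Zen(G)\geq2n-2$. The bound is attained.
\end{thm}

To treat the three diagrams, we turn them into quivers. Each node gives a vertex, carrying its natural module. An edge $\CC^u$ or $\CC^n$ gives one more vertex $\varepsilon$ of dimension one. An exterior square is left out. In (D1) and (D2), let $E$ be the space at the last node. It carries a skew form or bivector $\theta$, which is either the symplectic form of that node or the component of $x$ in the exterior square. Let $\Theta$ be whichever of $\Lambda^2E^*$, $\Lambda^2E$ contains $\theta$.

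Enlarge $Q_0$ to $\GL(U)$ and the last node of a tail to $\GL(E)$. Give an exterior square its own general linear group, which splits off as a direct factor. The graph is a tree, so the scalars in $D$ can be absorbed into the vertices. Thus the remaining group acts through a surjection, with central kernel, onto the product $\GL(\alpha)$ of the general linear groups at the vertices. Here $\alpha$ is the dimension vector. The point $x$ becomes a module $P$ over the preprojective algebra, and (A1)--(A3) hold for $\GL(\alpha)$. The stabilizer is the unit group $\cA^\times$ of $\cA=\End P$.

The orbit $\Gamma x$ is open in the orbit of the enlargement. Hence the line of $\theta$ has an open $\cA^\times$-orbit in $\mathbb P(\Theta)$. By (A5),
\begin{equation}\label{eq:open}
\text{$\cA^\times$ and the scalars have an open orbit in $\Lambda^2W^*\oplus\Theta$,}
\end{equation}
where $\Theta=0$ in (D3).

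Let $(\ ,\ )$ be the symmetric Cartan form of the graph. We use Crawley-Boevey's formula \cite[Lemma 1]{CB} for modules over a preprojective algebra:
\[
(\underline{\dim}\,P',\underline{\dim}\,P'')=\dim\Hom(P',P'')+\dim\Hom(P'',P')-\dim\Ext^1(P',P'').
\]

\begin{lemma}\label{lem:roots}
Write $P=\bigoplus P_i^{a_i}$ with pairwise non-isomorphic indecomposable $P_i$, of dimension vectors $\alpha_i$. Then the $\alpha_i$ form a $\ZZ$-basis of the root lattice, $\End P_i=\CC$, and
\[
(\alpha_i,\alpha_j)=\dim\Hom(P_i,P_j)+\dim\Hom(P_j,P_i).
\]
Each $P_i$ is non-zero at $U$ or at $E$.
\end{lemma}
\begin{proof}
By (A1), $\dim\cA=(\alpha,\alpha)/2$. So $\Ext^1(P,P)=0$, which gives the formula. The characters of $\cA^\times$ are freely generated by the determinants of the $\GL_{a_i}$. Thus (A2) says that the $\alpha_i$ form a basis.

The weight spaces of a maximal torus $T$ of $\cA^\times$ are the copies of the $P_i$. Take a general point $y$ of the set in (A3). On a weight space of dimension $\alpha_i$, it is a representation of the double quiver whose moment map is a family of scalars $\xi$, general subject to $\xi\cdot\alpha_i=0$. Taking traces, the dimension vector of a subrepresentation is also annihilated by $\xi$. So it is proportional to $\alpha_i$. As $\alpha_i$ is primitive, the representation is simple. Hence the stabilizer of $y$ in $L$ is $T$, and (A3) gives $\End P_i=\CC$.

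Finally $(\alpha,\alpha_i)\geq2$. By \eqref{eq:good}, $\alpha$ has non-positive product with the simple root of every vertex other than $U$ and $E$. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:notail}
The diagrams (D1) and (D2) do not occur.
\end{lemma}
\begin{proof}
Number the chain from $U$ to $E$ by $0,\ldots,r$, with simple roots $e_i-e_{i+1}$. By Lemma \ref{lem:roots}, there are $r+1$ summands supported on the chain. Their dimension vectors are roots $e_0-e_j$ or $e_j-e_{r+1}$. For $1\leq j\leq r$, exactly one of these two occurs: one is needed for a basis, and their product is $-1$. The remaining root is $e_0-e_{r+1}$. Note that $\dim E\geq4$.

In (D1), $\alpha=(u-1)e_0-e_1-\cdots-e_r-(\dim E)e_{r+1}$. So the roots $e_0-e_j$ occur, and only $e_0-e_{r+1}$ is supported at $E$. Thus the $\cA$-module $E$ is isomorphic to a subquotient $U_2/U_1$ of $U$. Let $v$ span the summand $\CC$ of $W$. From $\omega$ we obtain a form $\eta$ and a covector $\varphi$ on $E$ by taking Pfaffians on the indicated lists of vectors:
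\begin{align*}
\eta(y,y')&=\Pf(U_1,y,y'),&\varphi(y)&=\Pf(U_1,v,y)&&\text{if $\dim U_1$ is even},\\
\eta(y,y')&=\Pf(U_1,v,y,y'),&\varphi(y)&=\Pf(U_1,y)&&\text{if $\dim U_1$ is odd}.
\end{align*}
The map $\omega\mapsto(\eta,\varphi)$ is equivariant up to characters. It is onto, as one sees from forms $\omega$ in block shape. If $\dim E$ is even, we may invert $\theta$ to make it a bivector. For a bivector $\theta$, the non-constant invariant
\begin{equation}\label{eq:trace}
\tr\bigl((\theta\eta)^2\bigr)\big/\bigl(\tr\theta\eta\bigr)^2
\end{equation}
contradicts \eqref{eq:open}. If $\theta$ is a form and $\dim E=2h+1$, write $(t\theta+\eta)^h\wedge\varphi=\sum c_it^i$. Then $c_0c_2/c_1^2$ contradicts \eqref{eq:open}.

In (D2), one further summand $P_0$ has dimension vector $\varepsilon+\beta$, with $\beta$ supported on the chain. Put $\varpi=e_0+\cdots+e_p$ and $\tau=\beta-\varpi$. For $y$ in the root lattice of the chain, $(\varepsilon+\beta,y)=(\tau,y)$. From $(\varepsilon+\beta,\varepsilon+\beta)=2$ we get $\sum\tau_j^2=p+1=-\sum\tau_j$. So $\tau$ has $p+1$ entries $-1$, and its other entries are zero.

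For $1\leq j\leq r$, the $j$th entry of $\alpha-\varepsilon-\varpi$ is $-1$. This excludes $e_j-e_{r+1}$. So $e_0-e_j$ occurs, with multiplicity one, and $\tau_j=0$. Since $r\geq1$ and $(\tau,e_0-e_1)\geq0$, also $\tau_0=0$. Hence $p=0$ and $\tau=-e_{r+1}$.

Let $P_j$ be the summand belonging to $e_0-e_j$. There are no maps between $P_0$ and $P_1,\ldots,P_r$. Up to scalars there is one non-zero map $\psi$ between $P_0$ and $P_{r+1}$. Dualizing everything if necessary, let $\psi\colon P_{r+1}\to P_0$. This is harmless in \eqref{eq:open}, since $\omega$ can be inverted.

The line $P_0(E)$ is $\cA$-stable. If $\psi$ vanished at $E$, this line would have a stable complement, against (A6). If $\theta$ were a bivector, $\dim E$ would be odd, and by genericity the radical of $\theta$ would pair non-trivially with the line, again against (A6). So $\theta$ is a form. Its transvections along $P_0(E)$ are induced by unipotent elements of $H\cap S$ built from $\psi$. By (A5), $\psi$ is therefore non-zero at $U$.

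It follows that every map $P_j\to P_{r+1}$ with $1\leq j\leq r$ vanishes at $U$, since its composite with $\psi$ is zero. So $\bigoplus_{j=1}^rP_j(U)$ is an $\cA$-submodule of $W=U$, with quotient isomorphic to $E$. The inverse of a generic $\omega$ projects to a generic bivector $\eta$ on $E$. Then \eqref{eq:trace} contradicts \eqref{eq:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is attained by Theorem \ref{thm:new}. Assume $\dim\Zen(G)\leq u-2$. We show that equality holds. By Proposition \ref{prop:three} and Lemma \ref{lem:notail}, the diagram is (D3). Without $\varepsilon$, the graph has type $D_{p+3}$, with simple roots $e_i-e_{i+1}$ for $0\leq i\leq p$ and $e_{p+1}\pm e_{p+2}$. The part of $\alpha$ on this subgraph is $ue_0$.

By Lemma \ref{lem:roots}, the summands supported on this subgraph give a basis of roots $e_0\pm e_j$. So both signs occur for one index $j_0$, and exactly one sign for each of the other $p+1$ indices. These cannot add up to $ue_0$, so the vertex $\varepsilon$ is present. We may attach it to $e_{p+1}+e_{p+2}$.

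Let $P_0$ be the summand of dimension $\varepsilon+\beta$, and put $\tau=\beta-\frac12(1,\ldots,1)$. As before, $\tau$ gives the products with $\varepsilon+\beta$, and $\sum\tau_j^2=(p+3)/4$. So all entries of $\beta$ are $0$ or $1$, and $\beta_0=1$. Now compare the entries of $\alpha$.
\begin{itemize}
\item For $j\neq0,j_0$, the summand $P_j$ has root $e_0-e_j$, multiplicity one, and product $0$ with $P_0$.
\item Of the two summands for $j_0$, one, $P'$, has product $1$ with $P_0$. The other, $P''$, has product $0$ with $P_0$. Their multiplicities satisfy $a''\in\{a',a'+1\}$.
\end{itemize}
All summands are one-dimensional at $U$, so $u=p+2+a'+a''$. Adding the weights of the edges gives $e=p+2+u(u+1)/2$. By Proposition \ref{prop:luna}(4),
\begin{equation}\label{eq:final}
\dim\Zen(G)\geq p+2=u-a'-a''.
\end{equation}

A non-zero map between different summands is non-zero at $U$, by (A5). So composites of such maps are non-zero. After dualizing, assume that $P_0$ maps to $P'$. Each $P_j$ has product $1$ with both $P'$ and $P''$, while $P'$ and $P''$ have product $0$. A map $P'\to P_j$ would give a map $P_0\to P_j$. So $P_j$ maps to $P'$. A map $P''\to P_j$ would then give a map $P''\to P'$, so there is none. Therefore
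\[
P'(U)^{a'},\qquad P'(U)^{a'}\oplus P_0(U),\qquad P''(U)^{a''}
\]
are $\cA$-submodules of $W$. One of the first two has the same dimension $a''$ as the third. On their direct sum, write $\omega$ in blocks as $\left(\begin{smallmatrix}A&B\\-B^\top&C\end{smallmatrix}\right)$. The function $\tr\bigl(B^{-1}A(B^\top)^{-1}C\bigr)$ is invariant, and it is not constant if $a''\geq2$. So \eqref{eq:open} forces $a'=a''=1$, and \eqref{eq:final} gives $\dim\Zen(G)\geq u-2$.
\end{proof}

\subsection{Groups with a factor $\SO_n$}

This case is much shorter, because a group with an open orbit on quadratic forms is parabolic. For a related theorem of Malyshev on real forms, see \cite{Ak}.

\begin{thm}\label{thm:SO}
Let $n\geq15$. If a reductive group $G$ with a simple factor locally isomorphic to $\SO_n$ has an \'etale module, then $\dim\Zen(G)\geq n-1$. The bound is attained.
\end{thm}
\begin{proof}
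The bound is attained by the orthogonal family of \cite{BGM}. Passing to a finite cover, write $G=G'\times\Spin_n$. By Lemma \ref{lem:elim}, we may assume that only $W=\CC^n$ and the trivial $\Spin_n$-module occur in $V$. So the action extends to $G^+=G'\times\GL(W)$. The generic stabilizer of $G^+$ has dimension $n(n+1)/2$. Its image $H$ in $\GL(W)$ has an open orbit on quadratic forms, and thus the same dimension.

Let $E_1,\ldots,E_t$ be the successive factors of an $H^\circ$-composition series of $W$. By Gram--Schmidt orthogonalization, $H^\circ$ has an open orbit on $\bigoplus\mathrm S^2E_i^*$, and also on the quadratic forms on every subquotient of $W$. Let $L$ be its image in $\prod\GL(E_i)$. By Proposition \ref{prop:fact}, each projection of $L$ contains $\SL(E_i)$. No simple factor of $L$ acts on two of the $E_i$, since a pair of quadratic forms on a space of dimension at least two, or on such a space and its dual, has non-constant invariants of degree zero in each form. The characters of the $t$ discriminants are independent. Hence $L=\prod\GL(E_i)$.

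So $\Lie H$ contains each $\Hom(E_{i+1},E_i)$ or meets it trivially. In the second case $H^\circ$ would act on a subquotient $E_i\oplus E_{i+1}$ through $\GL(E_i)\times\GL(E_{i+1})$. For a quadratic form with blocks $A,B,B^\top,C$, the function $\tr(A^{-1}BC^{-1}B^\top)$ would then be a non-constant invariant. Hence $H^\circ$ is parabolic. By its dimension, $H=H^\circ$ is a Borel subgroup, with character group of rank $n$. Proposition \ref{prop:char} now gives $\dim\Zen(G)+1=\operatorname{rank}\Ch(G^+)\geq n$.
\end{proof}

\end{document}
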